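\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thmIntr}{Theorem}
\renewcommand{\thethmIntr}{\Alph{thmIntr}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\bw}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ev}{ev}

\title{Minimal pencils and paracanonical syzygies in even genus}
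\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C$ be a smooth curve of genus $2k$ with finitely many pencils of degree $k+1$.
We prove that $\bigwedge^kH^0(\omega_C)$ is canonically an orthogonal direct sum indexed by these pencils.
The summand of a reduced pencil is its $k$-th symmetric power.
In families, the middle exterior power of the Hodge bundle is thus dual to the direct image of a bundle of rank $k+1$ on the space of pencils.
A parallel construction with rank two bundles produces extra syzygies of paracanonical curves on K3 surfaces.
\end{abstract}

\keywords{Pencils, Hodge bundle, Prym--Green conjecture, Lazarsfeld--Mukai bundles.}
\subjclass[2020]{14H51, 14H40, 13D02, 14J28}

\maketitle

\section{Introduction}

Castelnuovo found that a general curve of genus $2k$ carries
\[
c_k=\frac1{k+1}\binom{2k}{k}
\]
pencils of the minimal degree $k+1$.
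In genus 6 these five pencils govern the fibers of the Prym map, through Donagi's tetragonal construction \cite{do}.
For instance, they account for the component of degree 10 that Lahoz, Naranjo, Rojas and Spelta \cite{lnrs} find over the image of the divisor of odd semicanonical pencils.

The numerator of $c_k$ is the dimension of $\bw^kH^0(\omega_C)$, and the denominator is the dimension of the $k$-th symmetric power of a pencil.
We show in this note that the formula comes from a canonical isomorphism, valid for every curve with finitely many such pencils.
Write $W=W^1_{k+1}(C)$, and let $\cU$ and $\cB$ be the bundles on $W$ with fibers $H^0(A)$ and $H^0(\omega_C\otimes A^{-1})$.

\begin{thmIntr}\label{thmA}
Let $C$ be a smooth curve of genus $2k\geq4$ such that $W$ is finite, possibly non-reduced.
\begin{enumerate}[{\rm (1)}]
\item Multiplication of sections induces an isomorphism
\[
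\Phi\colon \bw^kH^0(\omega_C)^\vee\xrightarrow{\ \sim\ } H^0\big(W,\Sym^k\cU^\vee\otimes\det\cB^\vee\big).
\]
\item The dual decomposition $\bw^kH^0(\omega_C)=\bigoplus_{A\in W}S_A$ is orthogonal for the wedge product.
If $A$ is a reduced point of $W$, then
\[
S_A\cong\Sym^kH^0(A)\otimes\det H^0(\omega_C\otimes A^{-1})
\]
is the span of the lines $\bw^kH^0(\omega_C(-D))$, for $D\in|A|$.
\end{enumerate}
\end{thmIntr}

The closest results we know of concern syzygies.
For curves of non-maximal gonality, Kemeny \cite{ke} decomposes the last linear syzygy space as a direct sum over the minimal pencils.
He assumes, among other things, that the pencils are reduced and in general position, and he notes that the conclusion fails for a general curve of even genus.
On K3 surfaces, symmetric powers of the tautological bundle on a Grassmannian of pencils are central to Voisin's proof of the generic Green conjecture in even genus \cite{vo}.
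Theorem~\ref{thmA} needs neither a surface nor a transversality hypothesis.

Our second result is a twisted counterpart.
The Prym--Green conjecture \cite{cefs} predicts that $K_{k-3,2}(C,\omega_C\otimes\eta)=0$ for a general curve of genus $2k$ with a nontrivial torsion bundle $\eta$.
For $2$-torsion bundles it fails in genus 8 and 16 (\cite{cfvv,g16}) and holds in the other even genera from 6 to 30 (\cite{cefs,pw}).
Farkas and Kemeny used K3 surfaces to treat odd genus \cite{fk}, whereas in even genus the vanishing fails on Nikulin surfaces \cite{fv}.
We show that such failures are forced by the Lazarsfeld--Mukai bundle.

\begin{thmIntr}\label{thmB}
Let $C$ be a smooth ample curve of genus $2k\geq6$ on a K3 surface $X$, and assume that all members of $|C|$ are integral.
Let $E$ be the Lazarsfeld--Mukai bundle of a $g^1_{k+1}$ on $C$.
\begin{enumerate}[{\rm (1)}]
\item If $\eta\in\Pic^0C\setminus(C-C)$ and $H^0(C,E|_C\otimes\eta)\neq0$, then $K_{k-3,2}(C,\omega_C\otimes\eta)\neq0$.
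\item Suppose that $\Pic X=\bZ C\oplus\bZ\xi$, where $C\cdot\xi=0$, $\xi^2=-2N$ and $2\leq N\leq(k+1)/2$. Then
\[
\dim K_{k-3,2}\big(C,\omega_C\otimes\xi|_C\big)\geq\binom{2k+1-2N}{k}.
\]
\end{enumerate}
\end{thmIntr}

This does not settle the Prym--Green conjecture in any new genus.
It gives lower bounds on special curves, and shows that a proof using surfaces as in (2) would need $-\xi^2$ to grow linearly with the genus.

Here is the idea behind Theorem~\ref{thmA}.
If $D$ and $D'$ move in different pencils, then $h^0(D+D')\geq4$, so some differential vanishes on $D+D'$.
Hence the $k$-dimensional spaces $H^0(\omega_C(-D))$ and $H^0(\omega_C(-D'))$ meet, and their Pl\"ucker vectors are orthogonal.
For two divisors of the same reduced pencil these spaces are complementary.
When $W$ is reduced, a dimension count now finishes the proof, as in Lov\'asz's exterior algebra method for set-pair inequalities \cite{lo}.
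In general we pair $W$ with an auxiliary complete intersection, and replace complementarity by the nonvanishing of its socle determinant.

For Theorem~\ref{thmB} we adapt the construction of Koszul cycles from rank two bundles, due to Voisin and developed by Aprodu and Nagel \cite{an}.
In our version the determinant of the bundle is the coefficient sheaf $\omega_C$, rather than the line bundle defining the embedding.

\section{Preliminaries}

All varieties are complex.
From now on $C$ is a smooth projective curve of genus $2k$, and $V=H^0(\omega_C)$.

\subsection{The scheme of minimal pencils}\label{sec:W}
Assume that $W=W^1_{k+1}(C)$ is finite.
With its determinantal scheme structure it has length $c_k$ (\cite[Chapter~VII]{acgh}).
Moreover $W^1_k(C)$ is empty, since otherwise $W$ would contain a translate of $C$.
Every $A\in W$ is therefore a complete base point free pencil, with $h^1(A)=k$.

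Let $\cA$ be a Poincar\'e bundle on $C\times W$, and let $q$ be the projection to $W$.
Near a point of $W$, the cohomology of the Poincar\'e bundle on $C\times\Pic^{k+1}C$ is computed by a $k\times2$ matrix whose entries generate the ideal of $W$.
This matrix vanishes on $W$, so
\[
\cU=q_*\cA,\qquad \cB=q_*(\omega_C\otimes\cA^{-1})
\]
are locally free of ranks $2$ and $k$, and commute with base change.
We define
\[
\Phi(\gamma)(u;\,b_1\wedge\dots\wedge b_k)=\gamma(ub_1\wedge\dots\wedge ub_k),\qquad u\in\cU,\ b_j\in\cB.
\]
The source and the target of $\Phi$ both have dimension $\binom{2k}k$.

\subsection{Paracanonical syzygies}
For $\eta\in\Pic^0C\setminus\{0\}$ and $L=\omega_C\otimes\eta$, put
\[
\cK(\eta)=\ker\Big(\bw^kH^0(L)\otimes V\longrightarrow\bw^{k-1}H^0(L)\otimes H^0(\omega_C\otimes L)\Big),
\]
where the map is the Koszul differential.
The spaces involved form vector bundles on $\Pic^0C\setminus\{0\}$, so the condition $\cK(\eta)\neq0$ is closed there.
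The bundle $L$ is base point free exactly when $\eta\notin C-C$.
In that case Green's duality theorem \cite{gr} reads
\begin{equation}\label{eq:dual}
K_{k-3,2}(C,L)^\vee\cong K_{k,0}(C,\omega_C;L)=\cK(\eta).
\end{equation}

\subsection{Lazarsfeld--Mukai bundles}\label{sec:LM}
Let $X$ and $C$ be as in Theorem~\ref{thmB}.
By \cite{la}, the curve $C$ has no linear series with negative Brill--Noether number.
A $g^1_{k+1}$ on $C$ then defines a globally generated bundle $E$ of rank two on $X$, with
\[
\det E=\cO_X(C),\quad c_2(E)=k+1,\quad h^0(E)=\chi(E)=k+2,\quad H^0(E^\vee)=0.
\]

Every nonzero section of $E$ has a finite zero scheme, of length $k+1$.
Otherwise $E$ would have a quotient $\cO_X(C-D)\otimes I_Z$, with $D>0$ and $Z$ finite.
This quotient is globally generated, and $\cO_X(C-D)$ is nontrivial because $H^0(E^\vee)=0$.
Thus $|C|$ would have a non-integral member.

\subsection{Two algebraic facts}
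The first one is Wiebe's description of the socle of a complete intersection; see \cite[Section~2.3]{bh}.

\begin{lem}\label{wiebe}
Let $S$ be a regular local ring with regular system of parameters $y_1,\dots,y_k$.
If the elements $f_j=\sum_im_{ij}y_i$, for $1\leq j\leq k$, generate an ideal $J$ of finite colength, then $\det(m_{ij})\notin J$.
\end{lem}

The second one is a standard consequence of the Eagon--Northcott complex.

\begin{lem}\label{minors}
Let $P$ and $Q$ be finite-dimensional vector spaces with $\dim P=k$, and let $T\to\Hom(P,Q)$ be a linear map sending every $\tau\neq0$ to an injection.
Then $\tau^k\mapsto\bw^k\tau$ defines an injection $\Sym^kT\to\Hom(\det P,\bw^kQ)$.
\end{lem}
\begin{proof}
On the space $\bP(T)$ of lines in $T$, the map $Q^\vee\otimes\cO\to P^\vee\otimes\cO(1)$ is surjective.
Its Eagon--Northcott complex is therefore exact.
It resolves $\det P^\vee\otimes\cO(k)$, starts with $\bw^kQ^\vee\otimes\cO$, and has a sum of copies of $\cO(-i)$ as its $i$-th term.
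Since $H^i(\cO(-i))=0$ for $i\geq1$, the map $\bw^kQ^\vee\to\det P^\vee\otimes\Sym^kT^\vee$ is surjective.
Now dualize.
\end{proof}

\section{Secant planes through a point}\label{sec:secant}

In this section $W$ is finite, and we fix $A_0\in W$.
We build linear forms on $\bw^kV$ out of the divisors infinitely near to a member of $|A_0|$.

Choose $p\in C$ such that, for every $A\in W$, the divisor $p+D_A$ of $|A|$ through $p$ is reduced.
This excludes finitely many points.
Note that $D_A$ determines $A$.

Order the points of $D_{A_0}$, and let $S$ be the completed local ring of $C^k$ at the resulting point.
Denote by $z_1,\dots,z_k$ the tautological $S$-points of $C$.
After trivializing $\omega_C$ near $D_{A_0}$, each $\omega\in V$ has values $\omega(z_i)\in S$.

Put $V_1=H^0(\omega_C(-p))$, of dimension $2k-1$.
Evaluation at $D_{A_0}$ is a map $V_1\to\bC^k$ with kernel $V_0=H^0(\omega_C(-p-D_{A_0}))$, of dimension $k$.
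Choose a complement $V_2$ of $V_0$ in $V_1$.
Evaluating a basis of $V_2$ at the $z_i$ gives a $(k-1)\times k$ matrix over $S$, of rank $k-1$ at the closed point.
Let $a_1,\dots,a_k$ be its signed maximal minors, and set
\[
f\colon V_1\longrightarrow S,\qquad f(\omega)=\sum_{i=1}^ka_i\,\omega(z_i).
\]
Then $f(V_2)=0$.
Hence the ideal $J\subset S$ generated by $f(V_1)$ is generated by the images of a basis of $V_0$.

\begin{lem}\label{ci}
The $a_i$ are units, and $J$ is a proper ideal of finite colength.
\end{lem}
\begin{proof}
At the closed point, $(a_1,\dots,a_k)$ is the unique linear relation, up to scale, among the evaluations of $V_1$ at the points of $D_{A_0}$.
If one coefficient vanished, then $p$ and $k-1$ of these points would impose dependent conditions on $V$.
This is impossible, since $W^1_k(C)$ is empty.

The zero locus of $J$ is the germ of the locus in $C^k$ where evaluation on $V_1$ has rank $k-1$.
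By Riemann--Roch, this condition means $h^0(p+z_1+\dots+z_k)\geq2$.
It forces $z_1+\dots+z_k$ to be one of the finitely many divisors $D_A$.
\end{proof}

To each linear form $\lambda\colon S/J\to\bC$ we attach $\gamma_\lambda\in\bw^kV^\vee$, given by
\[
\gamma_\lambda(\omega_1\wedge\dots\wedge\omega_k)=\lambda\big(\det(\omega_j(z_i))\big).
\]

To compute $\Phi(\gamma_\lambda)$, take any $A\in W$ and let $R=\cO_{W,A}$.
Since $A$ is base point free, the stalk $\cU_A$ has an $R$-basis $s,t$ such that $t$ vanishes along $\{p\}\times\operatorname{Spec}R$.
Let $\alpha_p\in\cU_A^\vee$ be the coefficient of $s$, and choose an $R$-basis $b_1,\dots,b_k$ of $\cB_A$.
Trivialize $\cA$ near $D_{A_0}\times\operatorname{Spec}R$, and put
\[
\delta=\det\big(b_j(z_i)\big)\in(S/J)\otimes_\bC R.
\]
Using $b_1\wedge\dots\wedge b_k$ to trivialize $\det\cB_A$, we have
\begin{equation}\label{eq:Phi}
\Phi(\gamma_\lambda)(u)=(\lambda\otimes1)\Big(\delta\prod_{i=1}^ku(z_i)\Big),\qquad u\in\cU_A.
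\end{equation}

\begin{prop}\label{key}
The section $\Phi(\gamma_\lambda)$ vanishes on every connected component of $W$ other than that of $A_0$.
For $A=A_0$, as $\lambda$ varies, these sections fill up $R\cdot\alpha_p^k$.
\end{prop}
\begin{proof}
Each $tb_j$ lies in $V_1\otimes R$. Therefore
\begin{equation}\label{eq:rel}
\sum_{i=1}^k a_i\,t(z_i)\,b_j(z_i)=(f\otimes1)(tb_j)\in J\otimes R,\qquad 1\leq j\leq k.
\end{equation}
Since the $a_i$ are units, Cramer's rule gives
\begin{equation}\label{eq:ann}
t(z_i)\,\delta=0\quad\text{in }(S/J)\otimes R,\qquad 1\leq i\leq k.
\end{equation}
If $A\neq A_0$, some point of $D_{A_0}$ does not lie on $p+D_A$.
The corresponding $t(z_i)$ is a unit, so $\delta=0$.
This proves the first assertion.

Now let $A=A_0$.
Then the $s(z_i)$ are units; put $\delta'=\delta\prod_is(z_i)$.
By \eqref{eq:Phi} and \eqref{eq:ann},
\[
\Phi(\gamma_\lambda)=(\lambda\otimes1)(\delta')\cdot\alpha_p^k.
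\]
Let $I\subset R$ be the vector space of all elements $(\lambda\otimes1)(\delta')$.
We show that $I$ is an ideal, and that it contains a unit.

As $p+D_{A_0}$ is reduced, the reductions of the $t(z_i)$ modulo $\mathfrak m_R$ form a regular system of parameters of $S$.
Hence
\[
(S\otimes R)/(t(z_1),\dots,t(z_k))\cong R,
\]
and we obtain a homomorphism $\iota\colon S\to R$.
It describes the $k$ sections of $C\times\operatorname{Spec}R$ which, together with $p$, form the zero divisor of $t$.
Its composition with the map $C^k\to\Pic^{k+1}C$, $z\mapsto\cO_C(p+\sum z_i)$, is the closed immersion of $\operatorname{Spec}R$.
Thus $\iota$ is surjective.
For $\varphi\in S$, equation \eqref{eq:ann} yields
\[
(\varphi\otimes1)\,\delta'=(1\otimes\iota(\varphi))\,\delta'.
\]
Replacing $\lambda$ by $\lambda(\varphi\,\cdot)$, we see that $I$ is stable under multiplication by $\iota(S)=R$.

Finally, reduce \eqref{eq:rel} modulo $\mathfrak m_R$.
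The elements $a_it(z_i)$ become a regular system of parameters of $S$.
The $tb_j$ become a basis of $V_0$, so the right-hand sides generate $J$.
By Lemmas~\ref{wiebe} and~\ref{ci}, the reduction of $\delta$ is nonzero in $S/J$.
The same holds for $\delta'$, so $I$ contains a unit.
\end{proof}

\section{The decomposition}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Fix $A_0\in W$, with local ring $R$.
Choose $k+1$ points $p$ as in Section~\ref{sec:secant}, lying on distinct divisors of $|A_0|$.
Modulo $\mathfrak m_R$, the corresponding $\alpha_p$ are pairwise non-proportional binary linear forms, so their $k$-th powers are linearly independent.
By Nakayama's lemma, the $\alpha_p^k$ form an $R$-basis of $\Sym^k\cU_{A_0}^\vee$.
Proposition~\ref{key} then shows that the image of $\Phi$ contains every section supported at $A_0$.
Thus $\Phi$ is surjective, and the dimension count of Section~\ref{sec:W} proves (1).

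Dualizing, we get $\bw^kV=\bigoplus S_A$.
The summand $S_{A_0}$ is spanned by the vectors
\[
(1\otimes\mu)(ub_1\wedge\dots\wedge ub_k),\qquad \mu\in\Hom_\bC(R,\bC),\quad u\in\cU_{A_0}.
\]
For $R=\bC$ this is the description in (2).
In general it suffices to take $u=t$, for our $k+1$ choices of $p$, because the corresponding $t^k$ form a basis of $\Sym^k\cU_{A_0}$.

Fix one such $p$.
By Nakayama's lemma, $V_1\otimes R=(V_2\otimes R)\oplus t\cB_{A_0}$.
Together with \eqref{eq:rel}, this gives $\iota(J)=0$.
The evaluation map
\[
V\otimes R\longrightarrow R^k,\qquad\omega\longmapsto\big(\iota(\omega(z_i))\big)_i,
\]
is surjective since $h^0(D_{A_0})=1$.
Its kernel contains the direct summand $t\cB_{A_0}$ of rank $k$, hence equals it.
Consequently, after trivializing $\det V$, there is a unit $\varepsilon\in R$ such that
\[
\gamma_{\mu\circ\iota}(w)=\mu\big(\varepsilon\cdot tb_1\wedge\dots\wedge tb_k\wedge w\big)\qquad\text{for all }w\in\bw^kV.
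\]
By Proposition~\ref{key}, the left-hand side vanishes for $w\in S_A$ with $A\neq A_0$.
Hence $S_{A_0}$ is orthogonal to all the other summands.
\end{proof}

In genus 6, the theorem splits the 20-dimensional space $\bw^3H^0(\omega_C)$ into five symplectic spaces of dimension 4 whenever the five tetragonal pencils are distinct.

We record the statement in families.
Let $\cM^\circ_{2k}$ be the open substack of curves with finite $W^1_{k+1}$, let $\mathbb E$ be its Hodge bundle, and let $\pi\colon\cW\to\cM^\circ_{2k}$ be the relative Brill--Noether scheme.
The bundle $\Sym^k\cU^\vee\otimes\det\cB^\vee$ does not change when $\cA$ is twisted by a line bundle from the base, so it is defined globally on $\cW$.

\begin{cor}
There is a canonical isomorphism
\[
\bw^k\mathbb E^\vee\cong\pi_*\big(\Sym^k\cU^\vee\otimes\det\cB^\vee\big)
\]
on all of $\cM_{2k}^\circ$, including the branch locus of $\pi$.
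In particular, the algebra $\pi_*\cO_\cW$ acts faithfully on $\bw^k\mathbb E$.
\end{cor}
\begin{proof}
The stack $\cW$ is determinantal of the expected codimension, hence Cohen--Macaulay.
Being finite over a smooth base of the same dimension, it is flat over it.
Thus $\Phi$ globalizes to a map of vector bundles, and Theorem~\ref{thmA} says that it is bijective on every fiber.
\end{proof}

\section{Rank two bundles and paracanonical syzygies}

We now replace the pencil by a space of homomorphisms out of a rank two bundle.
Let $F$ be a rank two bundle on $C$ with $\det F=\omega_C$, generated by a subspace $H\subset H^0(F)$ of dimension $k+2$.
For $x\in C$, the kernel $H_x$ of the evaluation $H\to F_x$ has dimension $k$.
Let $\eta\in\Pic^0C$ be nontrivial, and put $L=\omega_C\otimes\eta$.
An element $\tau\in H^0(F\otimes\eta)=\Hom(F,L)$ induces a map $H\to H^0(L)$.

\begin{prop}\label{cycles}
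Let $T\subset H^0(F\otimes\eta)$ be a subspace.
Assume that there is a point $x\in C$ such that every nonzero $\tau\in T$ is injective on $H_x$.
Then $\cK(\eta)$ contains a copy of $\Sym^kT$.
\end{prop}
\begin{proof}
Fix a basis $e_1,\dots,e_{k+2}$ of $H$, and define
\[
\beta_\tau=\sum_{i<j}(-1)^{i+j}\Big(\bigwedge_{l\neq i,j}\tau(e_l)\Big)\otimes(e_i\wedge e_j)\ \in\ \bw^kH^0(L)\otimes V.
\]
A change of basis multiplies $\beta_\tau$ by its determinant.
Given $y\in C$, we may compute with a basis whose first $k$ vectors span $H_y$.
This gives
\[
(1\otimes\ev_y)(\beta_\tau)=(\bw^k\tau)(v_y),
\]
where $v_y$ is a generator of $\det H_y$ independent of $\tau$.
All sections in $\tau(H_y)$ vanish at $y$, so the Koszul differential of $\beta_\tau$ vanishes at $y$.
As $y$ is arbitrary, $\beta_\tau\in\cK(\eta)$.

Since $\beta_\tau$ is homogeneous of degree $k$ in $\tau$, it defines a linear map $\Sym^kT\to\cK(\eta)$.
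Its composition with $1\otimes\ev_x$ is injective by Lemma~\ref{minors}.
\end{proof}

In the situation of Theorem~\ref{thmB} we take $F=E|_C$ and $H=H^0(X,E)$.
The restriction $H\to H^0(F)$ is injective, because $E(-C)\cong E^\vee$.

\begin{lem}\label{exceptional}
There is a closed subset $Y\subset\Pic^0C$, of dimension at most $k+1$, with the following property.
If $\eta\notin Y$ and $0\neq\tau\in H^0(F\otimes\eta)$, then $\ker(\tau|_H)$ has dimension at most $1$.
\end{lem}
\begin{proof}
Independent sections $s,s'\in H$ have $s\wedge s'\neq0$ on $X$, since $s$ vanishes only in codimension two.
Hence the wedge product defines a morphism $\Gr(2,H)\to|C|$.
It is finite, as it pulls $\cO(1)$ back to the Pl\"ucker bundle.

Suppose that $\tau$ kills a two-dimensional subspace $U\subset H$.
Then $U$ consists of sections of the line subbundle $M=\ker\tau$ of $F$, so it belongs to the finite fiber over $C$.
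As $U$ determines $M$, there are finitely many possibilities for $M$.
Moreover $\deg M\leq k+1$, because the zero scheme on $X$ of a nonzero section in $U$ has length $k+1$.
Finally, $\tau$ factors through $F/M\cong\omega_C\otimes M^{-1}$, so $\eta\otimes M$ is effective.
We take for $Y$ the union of the finitely many translates $W_{\deg M}(C)-M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Let $\Theta_F\subset\Pic^0C$ be the locus where $H^0(F\otimes\eta)\neq0$.
Since $\chi(F)=0$, it is locally the zero set of a determinant.
Each of its components thus has dimension at least $2k-1>k+1$, and $\Theta_F\setminus Y$ is dense in $\Theta_F$.

Take a nontrivial $\eta\in\Theta_F\setminus Y$ and a nonzero $\tau\in H^0(F\otimes\eta)$.
By Lemma~\ref{exceptional}, $\tau$ is injective on $H_x$ for general $x$.
Proposition~\ref{cycles} gives $\cK(\eta)\neq0$.
This condition is closed, so it holds on all of $\Theta_F\setminus\{0\}$.
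Now (1) follows from \eqref{eq:dual}.

For (2), first note that $H^0(X,\xi)=H^0(X,\xi^{-1})=0$, because $C$ is ample and $C\cdot\xi=0$.
The classes $C\pm\xi$ have positive square, so they are effective.
Every curve on $X$ has $C$-degree divisible by $C^2$, so all members of $|C\pm\xi|$ are integral.
By \cite{sd}, these linear systems are base point free, and $H^1(X,\xi(-C))=0$.
It follows that $\eta=\xi|_C$ is nontrivial and that $\omega_C\otimes\eta$ is base point free.

Put $T=H^0(X,E\otimes\xi)$.
Since $E$ is globally generated and $H^0(\xi^{-1})=0$, we have
\[
H^2(X,E\otimes\xi)^\vee=\Hom(E,\xi^{-1})=0.
\]
Riemann--Roch then gives
\[
\dim T\geq\chi(E\otimes\xi)=\chi(E)+C\cdot\xi+\xi^2=k+2-2N.
\]

Suppose that $\tau\in T$ and $0\neq s\in H$ satisfy $(\tau\wedge s)|_C=0$.
Then $\tau\wedge s=0$ on $X$, as $H^0(X,\xi)=0$.
Since $s$ vanishes in codimension two, its Koszul complex is exact.
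Hence $\tau\in s\cdot H^0(X,\xi)=0$.

Thus $T$ embeds in $H^0(F\otimes\eta)$, and its nonzero elements are injective on $H$.
By Proposition~\ref{cycles} and \eqref{eq:dual},
\[
\dim K_{k-3,2}(C,\omega_C\otimes\eta)\geq\dim\Sym^kT\geq\binom{2k+1-2N}{k}.\qedhere
\]
\end{proof}

\end{document}
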